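\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Sub}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title[Optimal regularity with fractional gradient constraint]{Optimal regularity for variational inequalities with fractional gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the elastoplastic torsion problem with the constraint $|D^\sigma u|\le1$ on the Riesz fractional gradient, $0<\sigma<1$, and its degenerate limit, the fractional Monge--Kantorovich problem, in a smooth bounded domain. For a class of loads containing the positive constants we prove a maximum principle, with balayage in place of truncation, and we show that the Kantorovich potential is unique and independent of the load. This potential, and the elastoplastic solutions with large loads, saturate the constraint in a whole inner neighbourhood of the boundary and are comparable to the power $\frac{1+\sigma}2$ of the distance to it. For large loads we also obtain a fractional Brezis--Stampacchia theorem and the optimal global regularity $u\in C^{\frac{1+\sigma}2}$, $D^\sigma u\in C^{\frac{1-\sigma}2}$.
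\end{abstract}

\maketitle

\section{Introduction}

The Riesz fractional gradient of order $\sigma\in(0,1)$, or $\sigma$-gradient, entered the theory of partial differential equations with the work of Shieh and Spector \cite{SS1,SS2}. It is the distributional gradient of a Riesz potential,
\[
D^\sigma u=D(I_{1-\sigma}u),\qquad I_\alpha u=\gamma_{N,\alpha}|\cdot|^{\alpha-N}*u .
\]
It factorises the fractional Laplacian, $(-\Delta)^\sigma=-D^\sigma\cdot D^\sigma$, and for compactly supported $u\in C^{\beta}(\R^N)$, $\beta>\sigma$, it is given by
\begin{equation}\label{sing}
D^\sigma u(x)=c_{N,\sigma}\int_{\R^N}\frac{(u(x)-u(y))(x-y)}{|x-y|^{N+\sigma+1}}\,dy .
\end{equation}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with $C^\infty$ boundary, and let $d$ be the distance to $\partial\Omega$. Functions in $H^\sigma_0(\Omega)$ are extended by zero. For $\delta\ge0$ and
\[
\K=\big\{u\in H^\sigma_0(\Omega):|D^\sigma u|\le1\text{ a.e. in }\R^N\big\}
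\]
we consider the variational inequality
\begin{equation}\label{vi}
u\in\K:\qquad \delta\int_{\R^N}D^\sigma u\cdot D^\sigma(u'-u)\ge\int_\Omega f(u'-u),\qquad\forall u'\in\K .
\end{equation}
For $\delta>0$ this is the model case, with load $f/\delta$, of the problem introduced by Rodrigues and Santos \cite{RS}. For $\delta=0$ it is the fractional Monge--Kantorovich problem of Azevedo, Rodrigues and Santos \cite{ARS2}.

When $\sigma=1$ and $f$ is a positive constant, \eqref{vi} is the elastoplastic torsion problem. Its solution is positive, and equals $d$ if $\delta=0$. For $\delta>0$ its gradient lies in $W^{1,q}(\Omega)$ for all $q<\infty$, by Brezis and Stampacchia \cite{BS}, and is locally Lipschitz, by Caffarelli and Rivi\`ere \cite{CR}.

For $\sigma<1$, the papers \cite{RS,ARS1,ARS2,CaR} treat existence, continuous dependence, generalised Lagrange multipliers, quasi-variational inequalities and the limit $\sigma\to1$. The H\"older regularity they give, $u\in C^{\beta}$ for $\beta<\sigma$, is shared by all elements of $\K$. We know of no earlier result on the sign of $u$, the location of the plastic set $\{|D^\sigma u|=1\}$, the continuity of $D^\sigma u$, or uniqueness for $\delta=0$. One obstacle is that $D^\sigma$ has no pointwise chain rule, so truncation is not available. For the unconstrained $p$-Laplacian built on $D^\sigma$, interior H\"older estimates are proved in \cite{SSS} and global Besov estimates in \cite{BDR}. Safdari \cite{Sa} studies nonlocal operators under a constraint on the classical gradient, which is a different problem.

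We call the load $f$ \emph{admissible} if
\begin{equation}\label{load}
f=I_{1-\sigma}\mu\ \text{ in }\Omega,\qquad \mu|_\Omega=\vr\,dx,\quad \vr\in L^\infty_{\rm loc}(\Omega),\quad \vr\ge\vr_*>0,
\end{equation}
for a finite positive measure $\mu$ on $\overline\Omega$. Positive constants are admissible. Indeed, the Riesz equilibrium measure $\mu$ of $\overline\Omega$ has a potential $F\le1$ which equals $1$ in $\Omega$ and vanishes at infinity \cite[Ch.~II]{La}. Its density in $\Omega$ is then $c\int(1-F(y))|x-y|^{\sigma-N-1}dy$, which is smooth and bounded below.

In Section \ref{S2} we prove that, for admissible loads and all $\delta\ge0$, the solution of \eqref{vi} is unique and nonnegative. For $\delta=0$ it does not depend on $f$. It solves the fractional eikonal equation $|D^\sigma u|=1$ in $\Omega$, and so plays the role of the distance function. The proof replaces truncation by balayage of the potential $I_{1-\sigma}u$.

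In Section \ref{3} we use the sign of $u$ to study this potential at the boundary, and we prove an improvement of flatness. In Section \ref{4} we show that flatness implies $C^2$ regularity of its trace on $\partial\Omega$.

Section \ref{5} contains the main result, Theorem \ref{main}. There is $\delta_0>0$ such that, for $0\le\delta\le\delta_0$, the plastic set contains an inner neighbourhood of $\partial\Omega$ and
\[
C^{-1}d^{\frac{1+\sigma}2}\le u\le C\,d^{\frac{1+\sigma}2}\quad\text{in }\Omega .
\]
For $0<\delta\le\delta_0$ we have in addition, for all $q<\infty$,
\[
(-\Delta)^{\frac{1+\sigma}2}u\in L^\infty(\Omega),\qquad u\in C^{\frac{1+\sigma}2}(\R^N),\qquad D^\sigma u\in C^{\frac{1-\sigma}2}(\R^N)\cap W^{1,q}(\Omega),
\]
and both H\"older exponents are optimal. Thus the constraint changes the boundary exponent, which is $\sigma$ for the unconstrained equation \cite{RO}. This has no counterpart when $\sigma=1$. We do not know whether the restriction $\delta\le\delta_0$ is necessary.

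Several ingredients come from earlier work. The passage from $u$ to $I_{1-\sigma}u$ is used in \cite{SSS,KS}. Balayage is classical \cite{La}, and the fact that it preserves Lipschitz constants is in Silvestre \cite{Si}. The improvement of flatness by compactness is modelled on free boundary theory, as in De Silva \cite{DS}, and the resolvent argument at the end adapts that of \cite{BS}. The exponents we find are those of regular free boundary points in the obstacle problem for $(-\Delta)^{(1-\sigma)/2}$ \cite{CSS}, although here the boundary is fixed and no obstacle is given.

\section{The maximum principle with $\sigma$-gradient constraint}\label{S2}

We set
\[
s=\tfrac{1-\sigma}2\in(0,\tfrac12),\qquad \A=(-\Delta)^s,\qquad U=\R^N\setminus\overline\Omega ,
\]
so that $\sigma=1-2s$ and $\frac{1+\sigma}2=1-s$. We write $k$ for the kernel of $I_{2s}$ and $\nu_z$ for the inner unit normal at $z\in\partial\Omega$. The constants $C,c>0$ may depend on $\sigma$, on $\Omega$ and on the parameters of the statement being proved, and $a\asymp b$ means $cb\le a\le Cb$. For bounded Lipschitz $v$ the integral
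\[
\A v(x)=\int_{\R^N}(v(x)-v(y))J(x-y)\,dy,\qquad J(y)=c\,|y|^{-N-2s},
\]
converges absolutely.

The \emph{potential} of $u\in\K$ is $v=I_{2s}u$. It satisfies $Dv=D^\sigma u$ and $\A v=u$. Since $v$ is $1$-Lipschitz,
\begin{equation}\label{hold}
|u(x+h)-u(x)|\le 2\int\min\{|y|,|h|\}J(y)\,dy=C|h|^\sigma,\qquad |u|\le Cd^\sigma .
\end{equation}
Conversely, suppose that $u$ is bounded and vanishes outside $\Omega$, and that $I_{2s}u$ is $1$-Lipschitz. Then $D^\sigma u=O(|x|^{-N-\sigma})$ is in $L^2(\R^N)$, so $u\in\K$. Hence $\K$ is compact in $C^0(\R^N)$ and bounded in $H_0^\sigma(\Omega)$.

We shall use the following maximum principle, valid for $0<a<1$ and proved by evaluating a mollification of $g$ at its maximum point.

\smallskip
(MP) \emph{If $g$ is bounded and continuous, $\limsup_{|x|\to\infty}g\le0$, and $(-\Delta)^ag\le0$ in $\{g>0\}$ in the sense of distributions, then $g\le0$.}
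\smallskip

By \eqref{load}, $u$ solves \eqref{vi} if and only if its potential minimises
\[
\E(v)=\frac\delta2\int_{\R^N}|Dv|^2-\int v\,d\mu
\]
among the potentials of elements of $\K$. These belong to the larger class
\[
\Sub=\big\{v:\ v\text{ is $1$-Lipschitz, }v\to0\text{ at infinity},\ Dv\in L^2(\R^N)^N,\ \A v\le0\text{ in }U\big\},
\]
which is convex and contains the maximum of any two of its elements.

\begin{lemma}\label{bal}
For each $v\in\Sub$ there is $\tilde u\in\K$, $\tilde u\ge0$, whose potential satisfies $\tilde v\ge v$ and $\|D\tilde v\|_{L^2}\le\|Dv\|_{L^2}$.
\end{lemma}

\begin{proof}
The function $b=(\A v)^+$ is bounded and vanishes outside $\Omega$. Let $\tilde u$ minimise $\frac12\int u'I_{2s}u'-\int u'v$ over $\{0\le u'\le b\}\subset L^2(\Omega)$. Then $\tilde v=I_{2s}\tilde u$ is continuous, and the first variation gives
\[
\tilde u=0\ \text{ a.e. in }\{\tilde v>v\},\qquad \tilde u=b\ \text{ a.e. in }\{\tilde v<v\}.
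\]
Thus $\A(v-\tilde v)\le0$ in $\{v>\tilde v\}$, and $\tilde v\ge v$ by (MP).

Let $g=\tilde v-\tilde v(\cdot+h)-|h|$. Where $g>0$ we have $\tilde v>v(\cdot+h)+|h|\ge v$, so $\A g=-\tilde u(\cdot+h)\le0$ there. By (MP), $g\le0$. Hence $\tilde v$ is $1$-Lipschitz and $\tilde u\in\K$.

Finally, $\Delta k>0$ away from the origin, so $\tilde v$ is subharmonic in the open set $\{\tilde v>v\}$. Testing with $(\tilde v-v-\eps)^+$ and letting $\eps\to0$, we get $\int D\tilde v\cdot D(\tilde v-v)\le0$, which gives the last claim.
\end{proof}

\begin{thm}\label{maxp}
Let $f$ be admissible and $\delta\ge0$. Then \eqref{vi} has a unique solution $u$. It is nonnegative, and its potential minimises $\E$ over $\Sub$. For $\delta=0$ this potential is the largest element $V$ of $\Sub$, so the solution $u_0=\A V$ does not depend on $f$.
\end{thm}

\begin{proof}
A solution $u$ exists by compactness and lower semicontinuity. Let $v$ be its potential. For $v'\in\Sub$, Lemma \ref{bal} gives $\E(v')\ge\E(\widetilde{v'})\ge\E(v)$.

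For $v'=v$ we must have equality, so $\tilde v=v$ in $\Omega$, because $\vr>0$. By (MP), $\tilde v=v$ in $\R^N$, and so $u=\tilde u\ge0$.

For $\delta>0$ uniqueness follows from strict convexity. For $\delta=0$ and $v'\in\Sub$, the inequality $\E(\max\{v,v'\})\ge\E(v)$ forces $v'\le v$ in $\Omega$, hence everywhere by (MP).
\end{proof}

From now on, \emph{solution} means a solution of \eqref{vi} with an admissible load. Minimality over $\Sub$ yields a local comparison principle.

\begin{lemma}\label{comp}
Let $v$ be the potential of a solution and let $O\subset\Omega$ be open. Let $\underline v$ be Lipschitz in $\overline O$, with $|D\underline v|\le1$ and $-\delta\Delta\underline v\le\vr$ in $O$. If $\underline v\le v$ on $\partial O$, then $\underline v\le v$ in $O$.
\end{lemma}

\begin{proof}
Let $\psi=(\underline v-v)^+\chi_O$. Then $\A\psi\le0$ in $U$, so $v+\psi\in\Sub$ and
\[
0\le\E(v+\psi)-\E(v)=\Big(\delta\int_O D\underline v\cdot D\psi-\int_O\vr\psi\Big)-\frac\delta2\int_O|D\psi|^2 .
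\]
The term in brackets is nonpositive, and it is negative if $\delta=0$ and $\psi\not\equiv0$. Hence $\psi=0$.
\end{proof}

We note two consequences. First, let $\phi\in C^2$ and let $v-\phi$ have a local minimum at a point $x_0$ of an open set $O\subset\Omega$. Then
\begin{equation}\label{visc}
-\delta\Delta\phi(x_0)<\inf_O\vr\quad\Longrightarrow\quad|D\phi(x_0)|\ge1 .
\end{equation}
Otherwise $\phi+(v-\phi)(x_0)+\eps(\rho^2-|x-x_0|^2)$ would contradict the lemma in a small ball $B_\rho(x_0)$. Second, for $\delta=0$ we may take as $\underline v$ the right hand side of the following formula, and we obtain
\begin{equation}\label{hl}
V(x)=\min_{z\in\partial\Omega}\big(V(z)+|x-z|\big),\qquad x\in\Omega .
\end{equation}
In particular $|D^\sigma u_0|=|DV|=1$ a.e. in $\Omega$. Moreover, if $V$ is differentiable at $y\in\Omega$, then $V(y-tDV(y))=V(y)-t$ as long as this segment stays in $\Omega$.

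\section{Flatness at the boundary}\label{3}

Let $v$ be the potential of some $u\in\K$. For a unit vector $e$ we set
\[
\zeta_e=1-\partial_ev,\qquad G_t(x)=t+v(x)-v(x+te)=\int_0^t\zeta_e(x+\tau e)\,d\tau .
\]
Then $0\le\zeta_e\le2$, $|Dv-e|^2\le2\zeta_e$, $\A\zeta_e=0$ in $U$, and $\A G_t=u-u(\cdot+te)$.

Fix a ball $B\supset\Omega$ with $\operatorname{dist}(\Omega,\partial B)\ge3$, so large that $|Dv|\le\frac12$ outside $B$ for all $u\in\K$. Let $\Pi$ be the Poisson kernel of $\A$ in $U\cap B$. If $g$ is bounded, continuous in $U$, and $\A g\le0$ in $U$, then $g\le\int\Pi(\cdot,y)g(y)\,dy$ in $U\cap B$, with equality if $\A g=0$ in $U$ (see \cite{Bo}). By the estimates of Chen and Song \cite{ChS} (see \cite{CKS} for disconnected sets), for $x\in U$ with $d(x)\le1$ and $y\in\Omega$,
\begin{equation}\label{pois}
\Pi(x,y)\asymp\frac{d(x)^s}{d(y)^s|x-y|^N},\qquad\int_{\R^N\setminus B}\Pi(x,y')\,dy'\asymp d(x)^s ,
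\end{equation}
and the upper bounds hold for all $x\in U\cap B$. Therefore
\begin{equation}\label{zeta}
\zeta_e(x)\asymp d(x)^s\Big(1+\int_\Omega\frac{\zeta_e(y)}{d(y)^s|x-y|^N}\,dy\Big),\qquad x\in U,\ d(x)\le1 .
\end{equation}

Let $P_r(y)=c\,r^{2s}(r^2+|y|^2)^{-\frac{N+2s}2}$ be the probability kernel of the extension problem \cite{CS}. Harnack's inequality and the Poisson formula for balls, averaged over the radius, give
\begin{equation}\label{har}
\zeta_e(x)\asymp P_r*\zeta_e(z)\qquad\text{for } z\in\partial\Omega,\ x\in U,\ |x-z|\le3r,\ d(x)\ge r/2 .
\end{equation}

Next, let $|g|\le2$, $\A g=0$ in $U$, $z\in\partial\Omega$ and $b>s$. Then
\begin{equation}\label{dec}
g\le M|\cdot-z|^b\ \text{ in }\Omega\quad\Longrightarrow\quad g\le C|\cdot-z|^s\ \text{ in }\R^N,\quad P_r*g^+(z)\le Cr^s .
\end{equation}
This follows from \eqref{pois}, since $|y-z|^b\le C|x-z|^b+C|x-y|^b$ and $\int_\Omega d(y)^{-s}|x-y|^{b-N}dy\le C$.

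\begin{lemma}\label{ray}
Suppose that $v(x+te)=v(x)+t$ and that the segment $[x,x+te]$ lies in $\overline\Omega\cap\{d\le\rho\}$. Then $u(x+te)-u(x)\ge c\,t\rho^{-s}$.
\end{lemma}

\begin{proof}
We may assume $\rho\le\operatorname{diam}\Omega$. Since $G_t(x)=0$,
\[
u(x+te)-u(x)=\int G_t(y)J(x-y)\,dy=\int_0^t\!\!\int\zeta_e(y)J(x+\tau e-y)\,dy\,d\tau .
\]
Within distance $C\rho$ of $x+\tau e$ there is a ball of radius $c\rho$ in $U$ on which $\zeta_e\ge c\rho^s$, by \eqref{zeta}. So the inner integral is at least $c\rho^{-s}$.
\end{proof}

We measure the slope of $v$ at $z\in\partial\Omega$ and scale $r$, and its deficit, by
\[
W(z,r)=P_r*Dv(z),\qquad\omega(z,r)=1-|W(z,r)|=\min_{|e|=1}P_r*\zeta_e(z).
\]
Since $P_r*k(y)=c\,(r^2+|y|^2)^{\frac{2s-N}2}$, we have
\begin{equation}\label{W}
W(z,r)=c\int\frac{u(y)\,(y-z)}{(r^2+|y-z|^2)^{\frac{N+\sigma+1}2}}\,dy .
\end{equation}
In the proofs we take $z=0$ and $\nu=\nu_0=(0,\dots,0,1)$, so that $y_N\ge-C|y|^2$ in $\Omega$. With $\Gamma=P_1*k$ and $H(x,y)=k(x-y)-\Gamma(y)+D\Gamma(y)\cdot x$,
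\begin{equation}\label{rep}
\frac{v(rx)-P_r*v(0)}r-W(0,r)\cdot x=\int\frac{u(ry)}{r^\sigma}\,H(x,y)\,dy .
\end{equation}
Here $H(x,y)=O(|y|^{-N-\sigma-1})$ as $|y|\to\infty$, locally uniformly in $x$.

\begin{prop}\label{dini}
Let $u\in\K$ be nonnegative and let $z\in\partial\Omega$. Then $u(x)=o(|x-z|^\sigma)$ as $x\to z$. Moreover, $\theta_z=\lim_{r\to0}W(z,r)\cdot\nu_z$ exists, and $W(z,r)\cdot\nu_z\le\theta_z+Cr^{2s}$.
\end{prop}

\begin{proof}
In the last component of \eqref{W}, write $y_N=y_N^+-y_N^-$. As $y_N^-\le C|y|^2$ in $\Omega$, the integral containing $y_N^-$ converges as $r\to0$, with an error at most
\[
C\int|y|^{1-N-\sigma}\min\{1,r^2/|y|^2\}\,dy=Cr^{2s}.
\]
The integral containing $y_N^+$ increases as $r\downarrow0$, because $u\ge0$, and it stays bounded, because $|W|\le1$. This proves the claims on $W$, and also that
\[
\int u(y)\,|y_N|\,|y|^{-N-\sigma-1}dy<\infty .
\]
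This integral is invariant under the rescaling $u\mapsto r^{-\sigma}u(r\,\cdot)$, and the rescaled functions are equicontinuous by \eqref{hold}. Hence they tend to zero locally uniformly as $r\to0$.
\end{proof}

\begin{rem}
For $\delta>0$ the unconstrained solution is at least $c\,d^\sigma$, by the fractional Hopf lemma. So Theorem \ref{maxp} and Proposition \ref{dini} show that it never belongs to $\K$. Unlike in the case $\sigma=1$, the constraint is active however small the admissible load $f/\delta$ is.
\end{rem}

\begin{prop}\label{start}
The function $u_0$ is positive in $\Omega$. Its potential $V$ satisfies $\lim_{r\to0}\omega(z,r)=0$ and $\theta_z>0$ at every $z\in\partial\Omega$.
\end{prop}

\begin{proof}
Positivity follows from \eqref{hl} and Lemma \ref{ray}. By Proposition \ref{dini}, \eqref{hold} and dominated convergence, the right hand side of \eqref{rep} tends to zero locally uniformly. By \eqref{hl}, for small $r$ there is a unit vector $e$ with $V(r\nu)-V(r\nu-re/2)=r/2$. Hence $|W(0,r)|\to1$.

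We claim that $DV\cdot Dd\ge-\sqrt d$ a.e. in $\Omega$ near $\partial\Omega$. Suppose that $a=-DV(y)\cdot Dd(y)>\sqrt{d(y)}$. For $0\le t\le ca$ we have
\[
d(y-tDV(y))=d(y)+at+O(t^2)\in[d(y),2a^2].
\]
Lemma \ref{ray} and $u_0\ge0$ then give $u_0(y)\ge c\,a^{1-2s}=c\,a^\sigma$. By \eqref{hold}, $a\le Cd(y)$, which is impossible for small $d(y)$.

The claim gives $-\partial_NV\le C|y|^{1/2}$ in $\Omega$. As $s<\frac12$, \eqref{dec} yields $P_r*(\partial_NV)^-(0)\le Cr^s$. Suppose now that $\theta_0\le0$. By Proposition \ref{dini},
\[
P_r*|\partial_NV|(0)=W(0,r)\cdot\nu+2P_r*(\partial_NV)^-(0)\le Cr^s .
\]
So for small $r$ there is a point $y\in B_{r/4}(r\nu)$ of differentiability with $|DV(y)\cdot Dd(y)|\le Cr^s$. The segment $y-tDV(y)$, $0\le t\le cr^{1-s}$, stays in $\Omega\cap\{r/4\le d\le2r\}$. By Lemma \ref{ray}, $u_0(y)\ge cr^{1-2s}=cr^\sigma$, which contradicts Proposition \ref{dini}.
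\end{proof}

Let $e$ be a unit vector with $e\cdot\nu\ge\theta>0$, and write $y^\perp=y-(y\cdot e)e$. There is $r_\theta>0$ such that, in $B_{2r_\theta}$, the signed distance has $e$-derivative at least $\theta/2$ and
\begin{equation}\label{cone}
y\cdot e\ge-\tfrac3\theta|y^\perp|\ \text{ for }y\in\Omega,\qquad|y\cdot e|\le\tfrac3\theta|y^\perp|\ \text{ for }y\in\partial\Omega .
\end{equation}

\begin{lemma}[Improvement of flatness]\label{flat}
For $0<\theta<1$ there are $\vartheta,\eta\in(0,\frac12)$, depending only on $\theta$, $\sigma$ and $\Omega$, with the following property. Let $v$ be the potential of a solution, $z\in\partial\Omega$ and $r\le\eta$. If
\[
W(z,r)\cdot\nu_z\ge\theta,\qquad\omega(z,r)\le\eta,\qquad\delta\,\omega(z,r)\le\eta\,r\inf_{\Omega\cap B_{2r}(z)}\vr,
\]
then $\omega(z,\vartheta r)\le\vartheta^{s/2}\omega(z,r)$.
\end{lemma}

\begin{proof}
Let $\omega=\omega(0,r)$, $e=W(0,r)/|W(0,r)|$ and $\zeta=\zeta_e$. Then $e\cdot\nu\ge\theta$ and $P_r*\zeta(0)=\omega$. By \eqref{zeta} and \eqref{har},
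\begin{equation}\label{om}
\omega\asymp r^s\Big(1+\int_\Omega\zeta\,d^{-s}(r+|y|)^{-N}dy\Big).
\end{equation}

\emph{Step 1.} Let $t=\vartheta r$ and $x=-2t\nu$. Applying \eqref{har} along $[x,x+te]$, we get $\omega(0,t)\le CG_t(x)/t$. Since $u\ge0$, we have $\A G_t\le0$ in $U$. Also $0\le G_t\le2t$, so \eqref{pois} gives
\[
G_t(x)\le Ct^s\Big(t+\int_{\Omega\cap B_{r_\theta}}G_t\,d^{-s}(t+|y|)^{-N}dy\Big).
\]
For $y\in\Omega\cap B_{r_\theta}$ and $0\le\tau\le t$, the point $y'=y+\tau e$ is in $\Omega$ and $t+|y'|\asymp t+|y|$. By transversality,
\[
\int_0^t(\chi_\Omega d^{-s})(y'-\tau e)\,d\tau\le Ct\,(t+d(y'))^{-s}.
\]
Fubini's theorem, followed by \eqref{om} for the region $|y|\ge r$, gives
\[
\omega(0,t)\le Ct^s\Big(1+\int_\Omega\zeta\,(t+d)^{-s}(t+|y|)^{-N}dy\Big)\le C\vartheta^s\omega+Ct^{-N}\int_{\Omega\cap B_r}\zeta .
\]
Fix $\vartheta$ with $C\vartheta^s\le\frac12\vartheta^{s/2}$. It remains to show that $r^{-N}\omega^{-1}\int_{\Omega\cap B_r}\zeta$ is as small as we wish when $\eta$ is small. By \eqref{om}, the region $\{d<\eps r\}$ contributes at most $C\eps^s$ to this quantity. So it suffices to prove that, along any sequence of data with $\eta\to0$,
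\begin{equation}\label{goal}
\zeta(r\,\cdot)/\omega\to0\quad\text{in }L^1_{\rm loc}(B_2^+),\qquad B_2^+=B_2\cap\{x_N>0\}.
\end{equation}

\emph{Step 2.} Let $R\le c\,r_\theta$. By \eqref{cone}, there is a function $\xi\in C_c^\infty(B_{CR})$, a product of rescaled fixed functions of $y^\perp$ and of $y\cdot e$, such that $\partial_e\xi\le0$ in $\Omega$ and $\partial_e\xi\le-1/R$ in $B_R$. It satisfies $\int\A\xi=0$ and $|\A\xi|\le CR^{N-2s}P_R$. As $u\ge0$,
\[
\frac1R\int_{B_R}u\le-\int u\,\partial_e\xi=-\int\zeta\,\A\xi\le CR^{N-2s}P_R*\zeta(0).
\]
For $R\ge r$ we have $P_R\le(R/r)^{2s}P_r$, and so $\int_{B_R}u\le CR^{N+1}r^{-2s}\omega$. This bound also holds for $R\ge c\,r_\theta$, since $\omega\ge cr^s$. Therefore $\bar u=r^{-\sigma}\omega^{-1}u(r\,\cdot)$ satisfies
\begin{equation}\label{mass}
\int_{B_R}\bar u\le CR^{N+1},\qquad R\ge1 .
\end{equation}

\emph{Step 3.} Consider a sequence of data, indexed by $n$, with $\eta_n\to0$. By \eqref{rep},
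\[
g_n(x):=\frac1{\omega_n}\Big(e^n\cdot x-\frac{v_n(r_nx)-P_{r_n}*v_n(0)}{r_n}\Big)=e^n\cdot x-\int\bar u_n(y)H(x,y)\,dy ,
\]
and $\partial_{e^n}g_n=\zeta_n(r_n\cdot)/\omega_n\ge0$. Along a subsequence, $e^n\to e$ and $\bar u_n$ converges vaguely to a measure $\bar u\ge0$. By \eqref{mass}, the region $|y|>R$ contributes $O(R^{-\sigma})$ to the integral. Hence $g_n$ converges in $L^1_{\rm loc}$ to $g(x)=e\cdot x-\int H(x,y)\,d\bar u(y)$.

Let $g^*(x)=\limsup_{n\to\infty,\,x'\to x}g_n(x')$. Since $k$ is positive and lower semicontinuous, the $g_n$ are locally uniformly bounded above and $g^*\le g$. Thus $g^*=g$ a.e.

Let $\phi\in C^2$ and let $g^*-\phi$ have a strict local maximum at $x_0\in B_2^+$. Along a subsequence, $g_n-\phi$ has a local maximum at $x_n\to x_0$. Then $v_n-\phi_n$ has a local minimum at $r_nx_n\in\Omega\cap B_{2r_n}$, where $\phi_n(x)=e^n\cdot x-r_n\omega_n\phi(x/r_n)$. At that point
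\[
-\delta_n\Delta\phi_n\le C\delta_n\omega_n/r_n\le C\eta_n\inf_{\Omega\cap B_{2r_n}}\vr_n .
\]
For large $n$, \eqref{visc} gives $|e^n-\omega_nD\phi(x_n)|\ge1$, that is, $2e^n\cdot D\phi(x_n)\le\omega_n|D\phi(x_n)|^2$. Hence $\partial_e\phi(x_0)\le0$.

So $g^*$ is a viscosity subsolution of $\partial_eg^*\le0$ in $B_2^+$, and is therefore nonincreasing in the direction $e$ there. For $0\le\chi\in C_c^\infty(B_2^+)$ we conclude that
\[
0\le\int\chi\,\partial_{e^n}g_n\longrightarrow-\int g\,\partial_e\chi\le0 ,
\]
which proves \eqref{goal}.
\end{proof}

We now fix two exponents, where $m$ is a large integer:
\[
\gamma_1=\tfrac34\big(\tfrac23\big)^m\le\tfrac s{4N},\qquad p=1-\tfrac{\gamma_1}6 .
\]

\begin{prop}\label{iter}
For $0<\theta<1$ there is $\eta_1>0$ with the following property. Let $v$ be the potential of a solution with $\vr\ge\kappa d^{-p}$, $\kappa>0$. Suppose that $z\in\partial\Omega$ and $r_1\le\eta_1$ satisfy
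\begin{equation}\label{hyp}
W(z,r_1)\cdot\nu_z>2\theta,\qquad\omega(z,r_1)<\eta_1,\qquad\delta\,\omega(z,r_1)<\eta_1\kappa\,r_1^{1-p}.
\end{equation}
Then there are a unit vector $e_z$ and a constant $M=M(\theta,r_1)$ such that
\begin{equation}\label{camp}
e_z\cdot\nu_z\ge\theta,\qquad\int_{B_r(z)}|Dv-e_z|^2\le Mr^{N+s/2}\quad\forall r>0 .
\end{equation}
\end{prop}

\begin{proof}
We have $P_{\vartheta r}\le\vartheta^{-N}P_r$ and $|Dv-e|^2\le2\zeta_e$. Hence $|W(z,\vartheta r)-W(z,r)|\le C\omega(z,r)^{1/2}$. As $s/2>1-p$, for small $\eta_1$ Lemma \ref{flat} applies inductively at all the scales $\vartheta^jr_1$, and $\omega(z,\vartheta^jr_1)\le\vartheta^{js/2}\omega(z,r_1)$. So $W(z,\vartheta^jr_1)$ converges, with an error $O(\vartheta^{js/4})$, to a unit vector $e_z$ with $e_z\cdot\nu_z\ge\theta$. This gives \eqref{camp}.
\end{proof}

\section{Regularity of the trace of the potential}\label{4}

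The first lemma produces almost straight lines of steepest ascent starting from the boundary.

\begin{lemma}\label{barrier}
Let $v$ be the potential of a solution, $z\in\partial\Omega$, $|e|=1$, $e\cdot\nu_z\ge\theta>0$ and $c_0=\theta^2/48$. Let $0<\rho\le r_\theta$, $0<a\le\frac1{4\rho}$, $A\ge0$ and $O=\Omega\cap B_\rho(z)$. If $2Na\delta\le\vr$ in $O$ and
\[
v(x)\ge v(z)+e\cdot(x-z)-A-c_0a|x-z|^2\quad\text{on }\partial O,
\]
then $v(z+te)\ge v(z)+t-A$ for $0\le t\le\rho/4$.
\end{lemma}

\begin{proof}
Take $z=0$ and set
\[
\underline v(x)=v(0)+\tfrac1a-\big|x-\tfrac ea\big|-\tfrac a2\big(x\cdot e-\tfrac\rho4\big)_+^2-A .
\]
In $B_\rho$ we have $D\underline v=n-be$, where $|n|=1$, $n\cdot e\ge\frac35$ and $0\le b\le\frac14$. So $|D\underline v|\le1$. Moreover $-\Delta\underline v\le2Na$ and
\[
\underline v(x)\le v(0)+e\cdot x-A-\tfrac a3|x^\perp|^2-\tfrac a2\big(x\cdot e-\tfrac\rho4\big)_+^2 .
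\]
By \eqref{cone}, $|x^\perp|\ge\frac\theta4|x|$ at every point of $\partial O$, except possibly where $|x|=\rho$ and $x\cdot e\ge\rho/2$. In both cases the last two terms are together at most $-c_0a|x|^2$. Lemma \ref{comp} gives $v(te)\ge\underline v(te)=v(0)+t-A$.
\end{proof}

The second lemma turns such lines into regularity of the trace. The gain comes from the square in \eqref{quad}. We use the boundary Schauder estimate of Abatangelo and Ros-Oton \cite[Theorem 1.4]{AR} in the following form. Let $O$ be a bounded smooth domain, and let $d$ now be a regularised distance to $\partial O$. If $g$ is bounded, $\A g=F$ in $O\cap B_1$ and $g=0$ in $B_1\setminus O$, then
\begin{equation}\label{sch}
\|g/d^s\|_{C^3(\overline O\cap B_{1/2})}\le C\big(\|F\|_{C^4(\overline{B_1})}+\|g\|_{L^\infty(\R^N)}\big).
\end{equation}
The estimate is local: $C$ depends on $O$ only through bounds for the parametrisation of $\partial O\cap B_1$. In particular it is uniform over the enlargements of a fixed smooth domain about its boundary points.

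\begin{lemma}\label{trace}
Let $v$ be the potential of some $u\in\K$, and let $\beta\in(0,2)\setminus\{1\}$. Suppose that there are unit vectors $e_z$, $z\in\partial\Omega$, with $e_z\cdot\nu_z\ge\theta>0$ and
\begin{equation}\label{quad}
|e_z-e_{z'}|^2\le M|z-z'|^\beta,\qquad v(z+te_z)\ge v(z)+t-Mt^{1+\beta}\quad(0\le t\le t_0).
\end{equation}
Then $\|v\|_{C^{1+\beta}(\partial\Omega)}\le C(\beta,\theta,M,t_0)$.
\end{lemma}

\begin{proof}
Fix $z=0$, $e=e_0$ and $\zeta=\zeta_e$. For $z'\in\partial\Omega$ we have $|2e_{z'}-e|\le1+|e_{z'}-e|^2$. Comparing $v(z'+te)$ with $v(z'+2te_{z'})$, we obtain
\begin{equation}\label{carl}
\int_0^t\zeta(z'+\tau e)\,d\tau=t+v(z')-v(z'+te)\le Ct\,(t+|z'|)^\beta,\qquad t\le t_0/2 .
\end{equation}
Choose $R_0>0$ so small that $y=z'+\tau e$ defines smooth coordinates in $B_{4R_0}$, in which $|\tau|\le t_0/2$, $|\tau|\asymp d(y)$, $|z'|+|\tau|\asymp|y|$, and $\tau>0$ in $\Omega$. Set $R_j=2^{-j}R_0$ and $A_j=\Omega\cap(B_{R_j}\setminus B_{R_{j+1}})$ for $j\ge1$. Let $A_0$ be the rest of the complement of $U\cap B$. Then $\zeta=\sum_{j\ge0}\zeta^j$, where $\zeta^j\ge0$ is the Poisson extension of $\zeta\chi_{A_j}$ to $U\cap B$. We claim that
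\begin{equation}\label{zj}
\zeta^j(x)\le CR_j^\beta\,(1+|x|/R_j)^{s-N},\qquad x\in U\cap B .
\end{equation}

This is trivial for $j=0$. For $j\ge1$, \eqref{carl} allows us to replace $\zeta$ by the constant $CR_j^\beta$ in any integral over $\{|z'|,\tau\le CR_j\}$ against a nonnegative weight which is nonincreasing in $\tau$. In particular $\int_{A_j}\zeta d^{-s}\le CR_j^{\beta+N-s}$, which with \eqref{pois} gives \eqref{zj} for $|x|\ge2R_j$. For $|x|<2R_j$, let $x^*$ be the nearest boundary point to $x$. By \eqref{pois},
\[
\Pi(x,z'+\tau e)\le Cd(x)^s\tau^{-s}\big(d(x)+\tau+|z'-x^*|\big)^{-N}.
\]
This weight is nonincreasing in $\tau$ and its integral is bounded. So \eqref{zj} holds.

For $z'\in\partial\Omega$ near $0$, we integrate $\partial_ev$ along a segment lying in $U$:
\[
v(z')=v(z'-R_0e)+R_0-\sum_{j\ge0}\Phi_j(z'),\qquad\Phi_j(z')=\int_0^{R_0}\zeta^j(z'-\tau e)\,d\tau .
\]
The first term is smooth, with uniform bounds. Since $N-s>1$, \eqref{zj} gives $0\le\Phi_j\le CR_j^{1+\beta}$. We claim that, in boundary coordinates,
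\begin{equation}\label{Phij}
|D^i\Phi_j(z')|\le CR_j^{1+\beta-i}\qquad\text{for }|z'|\le cR_j,\quad i\le3 .
\end{equation}

For $\tau\ge cR_j$ we use \eqref{zj} and the interior estimate $|D^i\zeta^j|\le C\tau^{-i}\zeta^j$ for nonnegative solutions of $\A g=0$. For $\tau\le cR_j$ we consider $g=\zeta^j\chi_{U\cap B}$. It is bounded by $CR_j^\beta$, it vanishes in $\Omega$, and in $U\cap B_{R_{j+2}}$ it solves
\[
\A g=F,\qquad F(x)=\int_{A_j}\zeta(y)J(x-y)\,dy,\qquad|D^iF|\le C_iR_j^{\beta-2s-i}.
\]
Rescaling \eqref{sch}, we get $|D^i(\zeta^j/d^s)|\le CR_j^{\beta-s-i}$ in $U\cap B_{R_{j+3}}$. Since $d(z'-\tau e)/\tau$ is smooth and positive, \eqref{Phij} follows.

Let $Q_j$ be the Taylor polynomial of $\Phi_j$ at $0$ of degree $l=\lfloor1+\beta\rfloor$. By \eqref{Phij}, $Q=\sum_jQ_j$ converges, and for $|z'|=r$
\[
\Big|\sum_j\Phi_j-Q\Big|(z')\le C\sum_{cR_j\ge r}r^{l+1}R_j^{\beta-l}+C\sum_{cR_j<r}r^lR_j^{1+\beta-l}\le Cr^{1+\beta}.
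\]
This approximation holds uniformly at all boundary points, which characterises $C^{1+\beta}(\partial\Omega)$.
\end{proof}

For $\varphi\in C^1(\partial\Omega)$ with tangential gradient $|D_T\varphi|<1$, we write
\[
e_z[\varphi]=D_T\varphi(z)+\big(1-|D_T\varphi(z)|^2\big)^{1/2}\nu_z .
\]

\begin{prop}\label{boot}
Let $v$ be the potential of a solution with $\delta\le1$ and $\vr\ge\kappa d^{-p}$, $\kappa>0$. Suppose that \eqref{camp} holds at every $z\in\partial\Omega$, with the same $\theta$ and $M$. Then $\varphi=v|_{\partial\Omega}$ satisfies $\|\varphi\|_{C^{2,1/8}}\le C(\theta,M,\kappa)$. Moreover $e_z=e_z[\varphi]$ and
\begin{equation}\label{aff}
|v(x)-v(z)-e_z\cdot(x-z)|\le C|x-z|^{1+\gamma_1}.
\end{equation}
\end{prop}

\begin{proof}
As $|Dv-e_z|\le2$, \eqref{camp} also holds with the power $2N$ in place of $2$, with another constant. So \eqref{aff} follows from Morrey's inequality. Comparing overlapping balls in \eqref{camp} gives $|e_z-e_{z'}|\le C|z-z'|^{s/4}$. Hence $\varphi\in C^{1,\gamma_1}$ and $e_z=e_z[\varphi]$.

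Suppose that $\varphi$ is bounded in $C^{1,\gamma}$, with $\gamma_1\le\gamma\le\frac34$. Then $e_z$ is bounded in $C^\gamma$, and \eqref{aff} holds with exponent $1+\gamma$ for $x\in\partial\Omega$. We apply Lemma \ref{barrier} with
\[
a=\frac{\kappa\rho^{-p}}{2N},\qquad A=Ca^{-\frac{1+\gamma}{1-\gamma}},\qquad\rho\text{ small}.
\]
Its hypothesis holds on $\partial\Omega$ by Young's inequality. It holds on $\partial B_\rho(z)$ by \eqref{aff}, because $1+\gamma_1>2-p$. Since
\[
p\,\tfrac{1+\gamma}{1-\gamma}\ge p(1+2\gamma)\ge1+\tfrac32\gamma ,
\]
the choice $\rho=4t$ gives \eqref{quad} with $\beta=\frac32\gamma$. By Lemma \ref{trace}, $\varphi$ is bounded in $C^{1+\frac32\gamma}$. Starting from $\gamma_1$, we reach $\gamma=\frac34$ after $m$ steps, and $\beta=\frac98$ after one more.
\end{proof}

\section{The optimal regularity of the solutions}\label{5}

\begin{thm}\label{main}
Let $\Omega\subset\R^N$, $N\ge2$, be a bounded open set with $C^\infty$ boundary, let $0<\sigma<1$, and let $f$ be admissible, for instance a positive constant. There are $\delta_0,\rho_0,C>0$ such that, for $0\le\delta\le\delta_0$, the solution $u$ of \eqref{vi} has the following properties.

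{\em i)} In $S=\{x\in\Omega:d(x)<\rho_0\}$ we have $|D^\sigma u|=1$, and $D^\sigma u|_S\in C^1(\overline S)$. Outside $\Omega$,
\[
C^{-1}d^{\frac{1-\sigma}2}\le1-|D^\sigma u|\le C\,d^{\frac{1-\sigma}2}\quad\text{in }U\cap\{d\le1\}.
\]

{\em ii)} $C^{-1}d^{\frac{1+\sigma}2}\le u\le C\,d^{\frac{1+\sigma}2}$ in $\Omega$.

{\em iii)} If $\delta>0$, then $|(-\Delta)^{\frac{1+\sigma}2}u|\le C/\delta$ in $\Omega$ and, for all $q<\infty$,
\[
u\in C^{\frac{1+\sigma}2}(\R^N),\qquad D^\sigma u\in C^{\frac{1-\sigma}2}(\R^N)\cap W^{1,q}(\Omega).
\]
Neither H\"older exponent can be increased.
\end{thm}

\begin{proof}
Proposition \ref{iter} needs a density that blows up at the boundary. We add such a density artificially and prove estimates that do not depend on it. For $\delta,\kappa\in[0,1]$, let $v_{\delta,\kappa}$ be the potential of the solution corresponding to $\mu+\kappa d^{-p}\chi_\Omega\,dx$. This measure is admissible, as $p<1$. By the compactness of $\K$ and uniqueness, $v_{\delta,\kappa}$ depends continuously on $(\delta,\kappa)$ in the uniform norm. By Theorem \ref{maxp}, $v_{0,\kappa}=V$. Hence
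\begin{equation}\label{unif}
\sup_{0\le\kappa\le1}\|v_{\delta,\kappa}-V\|_{L^\infty}\to0\quad\text{as }\delta\to0 .
\end{equation}

\emph{Step 1: the trace of $V$.} We regard $V$ as $v_{0,1}$. By Proposition \ref{start}, each $z\in\partial\Omega$ satisfies \eqref{hyp} with $\theta=\theta_z/3$ and some $r_1$. Nearby boundary points satisfy it with the same parameters. By compactness, \eqref{camp} holds on $\partial\Omega$ with uniform constants. By Proposition \ref{boot}, $\Phi=V|_{\partial\Omega}$ is in $C^{2,1/8}$, $V$ satisfies \eqref{aff}, and $e_z[\Phi]\cdot\nu_z\ge2\theta$ for some $\theta>0$, which we now fix.

\emph{Step 2: an a priori estimate.} Let $\eps\in(0,1)$ be small. We say that $v=v_{\delta,\kappa}$ is \emph{good} if its trace $\varphi$ satisfies $\|\varphi-\Phi\|_{C^2(\partial\Omega)}\le\eps$. In that case $e_z=e_z[\varphi]$ is bounded in $C^1$, $e_z\cdot\nu_z\ge\theta$, and, with $M$ independent of $\eps$,
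\[
v(x)-v(z)-e_z\cdot(x-z)\ge
\begin{cases}
-M|x-z|^2,&x\in\partial\Omega,\\
-M\rho^{1+\gamma_1}-M\eps\rho-2\|v-V\|_{L^\infty},&|x-z|=\rho .
\end{cases}
\]
Let $c_0$ be as in Lemma \ref{barrier} and $a=\frac1{4\rho}$. Choose $\rho\le r_\theta$ with $M\le c_0a$ and $M\rho^{\gamma_1}\le c_0/12$. Choose $\eps$ with $M\eps\le c_0/12$. By \eqref{unif}, choose $\delta_0\le1$ with $2Na\delta_0\le\vr_*$ and $2\|v-V\|_{L^\infty}\le c_0\rho/12$ for $\delta\le\delta_0$. Lemma \ref{barrier} then applies with $A=0$, and
\begin{equation}\label{plastic}
v(z+te_z)=v(z)+t,\qquad z\in\partial\Omega,\quad0\le t\le\rho/4 .
\end{equation}
So \eqref{quad} holds with $\beta=\frac98$, and Lemma \ref{trace} gives $\|\varphi\|_{C^{2,1/8}}\le C$. By interpolation and \eqref{unif}, after decreasing $\delta_0$, every good $v_{\delta,\kappa}$ with $\delta\le\delta_0$ satisfies
\begin{equation}\label{apr}
\|\varphi\|_{C^{2,1/8}}\le C,\qquad\|\varphi-\Phi\|_{C^2}\le\eps/2 .
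\end{equation}
None of these constants depends on $\kappa\in[0,1]$.

By transversality, $(z,t)\mapsto z+te_z$ is a $C^1$ system of coordinates, with $t\asymp d$, in a strip $\overline S$ of fixed width $\rho_0$. As $v$ is $1$-Lipschitz, \eqref{plastic} implies $Dv(z+te_z)=e_z$ for $0<t<\rho/4$. So $|Dv|=1$ in $S$, and $Dv$ is bounded in $C^1(\overline S)$. Consequently $\zeta_{e_z}=\frac12|Dv-e_z|^2$ in $S$, and $\zeta_{e_z}\le C|\cdot-z|^2$ in $\Omega$. By \eqref{dec},
\begin{equation}\label{sharp}
\zeta_{e_z}(x)\le C|x-z|^s,\qquad\omega(z,r)\le Cr^s,\qquad|W(z,r)-e_z|\le Cr^{s/2}.
\end{equation}

\emph{Step 3: continuation in $\delta$.} Fix $\kappa>0$ and consider the set of $\delta\in[0,\delta_0]$ for which $v_{\delta,\kappa}$ is good. It contains $0$, and it is closed by \eqref{apr}. To see that it is open, let $\delta_1$ belong to it. Since $s>1-p$, \eqref{sharp} provides a radius $r_1$ for which $v_{\delta_1,\kappa}$ satisfies \eqref{hyp}, with $\theta/4$ in place of $\theta$, at all $z\in\partial\Omega$. By continuity, so does $v_{\delta,\kappa}$ for $\delta$ near $\delta_1$.

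By Propositions \ref{iter} and \ref{boot}, the traces of these functions are bounded in $C^{2,1/8}$. Hence they converge in $C^2$ to the trace of $v_{\delta_1,\kappa}$ as $\delta\to\delta_1$. By \eqref{apr} for $\delta_1$, they are good for $\delta$ near $\delta_1$.

Thus $v_{\delta,\kappa}$ is good for all $\delta\le\delta_0$ and $\kappa>0$. Letting $\kappa\to0$ in \eqref{apr}, we see that $v=v_{\delta,0}$ is good, so Step 2 applies to it.

\emph{Step 4: proof of} i) \emph{and} ii). The statement in $S$ was proved in Step 2. In $U$ we have $1-|Dv|=\min_{|e|=1}\zeta_e$. The lower bound in i) follows from \eqref{zeta}, and the upper bound from \eqref{sharp} with $z$ a nearest boundary point.

By \eqref{plastic} and Lemma \ref{ray}, $u(z+te_z)\ge ct^{1-s}$. This is the lower bound of ii) in $S$. In $\Omega\setminus S$ it follows, after decreasing $\delta_0$, from $u_0>0$ and the uniform convergence of $u$ to $u_0$.

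For the upper bound, let $L=(-\Delta)^{1-s}$. Then $Lu=-\Delta v$, which is bounded in $S$. By Ros-Oton and Serra \cite[Proposition 1.1]{RO}, for $F\in L^\infty(\Omega)$ the solution of
\begin{equation}\label{dir}
LT=F\ \text{ in }\Omega,\qquad T=0\ \text{ in }\R^N\setminus\Omega
\end{equation}
belongs to $C^{1-s}(\R^N)$. For $F=1$ it is positive in $\Omega$. So for large $C$ we have $u-CT\le0$ outside $S$ and $L(u-CT)\le0$ in $S$. By (MP), $u\le CT\le C'd^{1-s}$.

\emph{Step 5: proof of} iii). Let $\Omega'=\{x\in\Omega:d>\rho_0/2\}$. We claim that
\begin{equation}\label{loc}
\delta\int Dv\cdot D\psi\ge-C_1\|\psi\|_{L^1}
\end{equation}
for every Lipschitz $\psi$ supported in $\overline{\Omega'}$ with $|D(v+\psi)|\le1$. Fix a nonzero $1$-Lipschitz function $0\le\xi\in C^\infty_c(\Omega)$. In $U$ we have $|\A\psi|\le-b\,\A\xi$, with $b=C\|\psi\|_{L^1}$. Hence
\[
(1-tb)(v+t\psi)+tb\,\xi\in\Sub\qquad\text{for small }t>0 .
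\]
By Theorem \ref{maxp}, the derivative of $\E$ along this curve at $t=0$ is nonnegative. This gives \eqref{loc}, because $\vr$ is bounded in $\Omega'$.

Let $v^\tau=(1-\tau\Delta)^{-1}v$, $\tau>0$. This is the convolution of $v$ with a radial probability density with second moment $2N\tau$, so it is $1$-Lipschitz. Since $Dv\in C^1(\overline S)$, we have $|v^\tau-v|\le C_2\tau$ on $\partial\Omega'$. For $M>\max\{C_2,C_1/\delta\}$ and either choice of sign, set
\[
\psi=\pm\big(\pm(v^\tau-v)-M\tau\big)^+\chi_{\Omega'} .
\]
Then $D(v+\psi)$ equals $Dv$ or $Dv^\tau$ almost everywhere, so \eqref{loc} applies. As $\Delta v^\tau=(v^\tau-v)/\tau$,
\[
-\frac{C_1}\delta\|\psi\|_{L^1}\le\int Dv\cdot D\psi\le\int Dv^\tau\cdot D\psi=-\int\psi\,\Delta v^\tau\le-M\|\psi\|_{L^1}.
\]
So $\psi=0$, that is, $|\Delta v^\tau|\le M$ in $\Omega'$. Letting $\tau\to0$ and using the bound in $S$, we obtain $|Lu|=|\Delta v|\le C/\delta$ in $\Omega$.

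The interior Calder\'on--Zygmund estimate and i) give $Dv\in W^{1,q}(\Omega)$. By (MP), $u$ coincides with the solution of \eqref{dir} for $F=-\Delta v$, so $u\in C^{1-s}(\R^N)$. By \eqref{sing},
\[
|D^\sigma u(x+h)-D^\sigma u(x)|\le C\int\frac{\min\{|y|,|h|\}^{1-s}}{|y|^{N+\sigma}}\,dy=C|h|^s .
\]
The two exponents are optimal by i) and ii).
\end{proof}

\begin{rem}
For a constant load, replacing $\Omega$ by $R\Omega$ amounts to replacing $\delta$ by $\delta R^{-\sigma}$. So Theorem \ref{main} applies to any given positive constant load on all sufficiently large dilates of $\Omega$.
\end{rem}

\begin{rem}
Theorem \ref{maxp} and Proposition \ref{dini} hold for every $\delta\ge0$. The smallness of $\delta$ is essential only in Step 2 above and in the interior lower bound of Step 4, and the value of $\delta_0$ is not explicit. We leave open whether the plastic set contains an inner neighbourhood of $\partial\Omega$ for every $\delta>0$.
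\end{rem}

\end{document}
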